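\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\NN}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp impossibility of almost extension by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By Bourgain's almost extension theorem, a $1$-Lipschitz mapping from an $\e$-net of the unit sphere of an $n$-dimensional normed space to a Banach space is within $O(n\e/L)$ of an $L$-Lipschitz mapping on the whole space. Naor showed that for $L=O(1)$ an error of $n^{1-o(1)}\e$ can be unavoidable, and, by a different method, that in Euclidean space an error of order $\sqrt n\e/L$ can be unavoidable. We give one half-page proof of both results, using only the triangle inequality and the convexity of $t\mapsto t^p$. It yields the lower bound $n^{1/p}\e/(16L)$ for $\ell_p^n$. In particular, it removes the lower order factor and shows that Bourgain's estimate is optimal up to a universal constant.
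\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Bourgain~\cite{Bou87}, whose proof was later shortened by Begun~\cite{Beg99}. All spaces are real, and $S_\X$ is the unit sphere of a normed space $\X$. A set $\NN\subseteq S_\X$ is an \emph{$\e$-net} if its distinct points are at distance at least $\e$ and each point of $S_\X$ is at distance at most $\e$ from a point of $\NN$.

\begin{theorem}[Bourgain~\cite{Bou87}]\label{thm:bourgain}
Let $\X$ be an $n$-dimensional normed space, $\NN$ an $\e$-net of $S_\X$, and $f$ a $1$-Lipschitz mapping from $\NN$ to a Banach space $\Y$. If $L$ exceeds a universal constant, then some $L$-Lipschitz $F:\X\to\Y$ satisfies\footnote{We write $P\lesssim Q$ or $Q\gtrsim P$ when $P/Q$ is bounded above by a universal constant. The norm of $\ell_p^n$ is $\|\cdot\|_p$.}
\[
\max_{a\in\NN}\|F(a)-f(a)\|_\Y\lesssim \frac nL\e .
\]
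\end{theorem}

Bourgain also showed that for $L=O(1)$ the error must sometimes be at least $n^c\e$, for a small universal $c>0$. The main result of Naor's paper~\cite{Nao21} comes much closer to the upper bound.

\begin{theorem}[{Naor~\cite[Theorem~2]{Nao21}}]\label{thm:naor}
Let $n\in\N$ and $L\ge1$ satisfy $5L\le\sqrt[4]n$. One can choose an $n$-dimensional normed space $\X$, a Banach space $\Y$ and $\e>0$ so that every $\e$-net $\NN$ of $S_\X$ carries a $1$-Lipschitz $f:\NN\to\Y$ with
\begin{equation}\label{eq:naor}
\max_{a\in\NN}\|F(a)-f(a)\|_\Y\gtrsim \frac{Ln}{e^{2\sqrt{(\log n)\log(4L)}}}\e
\end{equation}
for every $L$-Lipschitz $F:S_\X\to\Y$.
\end{theorem}

Naor asked whether the lower order factor in~\eqref{eq:naor} can be removed. He also proved~\cite[Theorem~4]{Nao21} that if $6L\le\sqrt[4]n$, then the same statement holds for $\X=\ell_2^n$ with $\sqrt n\e/L$ on the right hand side, and with a target $\Y$ that may depend on the net. Our purpose is to give a short proof of the following theorem, which contains both results.

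\begin{theorem}\label{thm:main}
Let $n\in\N$ and $p,L\in[1,\infty)$ satisfy $32L^2\le n^{1/p}$. Put $\e=4Ln^{-1/p}$, and let $\Y$ be $\R^n$ with the norm
\begin{equation}\label{eq:norm}
\|y\|_\Y=\max\big\{\|y\|_p,\ 2L\|y\|_\infty\big\}.
\end{equation}
Then every $\e$-net $\NN$ of $S_{\ell_p^n}$ carries a $1$-Lipschitz $f:\NN\to\Y$ with
\[
\max_{a\in\NN}\|F(a)-f(a)\|_\Y\ge\frac14=\frac{n^{1/p}}{16L}\e
\]
for every $L$-Lipschitz $F:S_{\ell_p^n}\to\Y$.
\end{theorem}

Theorem~\ref{thm:naor} follows from the case $p=1$. Indeed, $5L\le\sqrt[4]n$ gives $n\ge32L^2\ge4L$, so Theorem~\ref{thm:main} applies, and
\[
\frac{Ln}{e^{2\sqrt{(\log n)\log(4L)}}}\le\frac{Ln}{e^{2\log(4L)}}=\frac{n}{16L}.
\]
The bound $n\e/(16L)$ matches Theorem~\ref{thm:bourgain} in both $n$ and $L$, which answers Naor's question. His Euclidean theorem follows from the case $p=2$, since $6L\le\sqrt[4]n$ gives $32L^2\le\sqrt n$.

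With a little more work, the same argument applies to every normed space.

\begin{theorem}\label{thm:all}
Let $\X$ be a normed space of dimension $n\ge2$ and let $L\ge1$. There are a Banach space $\Y$ and $\e>0$ such that every $\e$-net $\NN$ of $S_\X$ carries a $1$-Lipschitz $f:\NN\to\Y$ with
\[
\max_{a\in\NN}\|F(a)-f(a)\|_\Y\ge\bigg(\frac{\sqrt{n-1}}{800L}-2L\bigg)\e
\]
for every $L$-Lipschitz $F:S_\X\to\Y$.
\end{theorem}

So, for fixed $L$, the worst-case error is at least of order $\sqrt n\e$ in every $n$-dimensional space. This answers~\cite[Question~13]{Nao21} positively. For $\ell_q^n$ with $2\le q<\infty$, it matches in its dependence on $n$ the upper bound of Naor and Schechtman that is reported in~\cite[Question~14]{Nao21}.

\subsection*{Roadmap}
Section~\ref{sec:context} compares our argument with earlier ones, and no proof depends on it. Theorem~\ref{thm:main} is proved at the start of Section~\ref{sec:proof}, without appeal to any external result. The proof of Theorem~\ref{thm:all}, which uses John's theorem, is in Section~\ref{sec:all}.

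\section{Snowflakes versus truncation}\label{sec:context}

Bourgain derived his lower bound from estimates on the dimension of almost Euclidean subspaces of $\ell_p^n$. Naor's proof of Theorem~\ref{thm:naor} instead applies the crinkled arc to each coordinate. This gives a $\frac1q$-H\"older (snowflake) embedding of $\ell_1^n$ into an $L_q$ space, which becomes $1$-Lipschitz on the net after rescaling. Enflo's inequality~\cite{Enf69} compares the images under $F$ of the edges and the diagonals of a discrete cube in $S_{\ell_1^n}$, and~\eqref{eq:naor} results from optimizing over $q$ and $\e$. His Euclidean theorem has a separate proof. It passes to the Wasserstein space over the net, applies the Poincar\'e inequality on the sphere, and computes a projection onto the linear functions.

Our proof owes three things to~\cite{Nao21}. It tests $F$ on the same cube. It moves from a vertex to a nearby net point in the same way. It also exploits the fact that a bounded function is Lipschitz on a separated set, which is applied in~\cite[Section~4]{Nao21} to the signs of linear functionals.

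Two further ingredients have earlier sources. The idea of combining a Lipschitz part and a rescaled bounded part in the norm of the target comes from Kalton's constructions~\cite{Kal04,Kal12} and their quantitative form due to Mendel and Naor~\cite[Theorem~1.17]{MN13}. Averaging over sign changes is a classical way to rule out extensions~\cite{Lin64,JL84,JLS86,Nao15}. A recent instance, which like ours pairs the vertices of a cube one coordinate at a time, is~\cite[Lemma~6.3]{CMMV26}; it concerns exact extension into Hilbert space.

What is new here is the example: coordinatewise truncation, with values in the norm~\eqref{eq:norm}. The $\ell_\infty$ part of that norm forces each coordinate of $F$ to be $\frac12$-Lipschitz, so $F$ makes an error in every coordinate. The $\ell_p$ part adds these $n$ errors up. Neither a type inequality nor an optimization of parameters is needed.

\begin{remark}
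For $p=1$, the assumption $32L^2\le n$ of Theorem~\ref{thm:main} is optimal up to the constant. To see this, suppose that $F:\X\to\Y$ is $L$-Lipschitz and within $A\e$ of $f$ on $\NN$, and make the standard correction
\[
G(x)=F(x)+\sum_{a\in\NN}\max\Big\{0,\,1-\frac{2}{\e}\|x-a\|_\X\Big\}\big(f(a)-F(a)\big).
\]
The summands are $2A$-Lipschitz and vanish outside pairwise disjoint open balls. Hence $G$ is an $(L+2A)$-Lipschitz extension of $f$. Theorem~\ref{thm:bourgain} lets us take both $L$ and $A$ to be $O(\sqrt n)$. So, once the permitted Lipschitz constant is a large enough multiple of $\sqrt n$, the error can be made zero.
\end{remark}

\section{Approximate smoothing of the retraction onto a cube}\label{sec:proof}

For $\delta>0$, let $\tau_\delta(s)=\max\{-\delta,\min\{s,\delta\}\}$ be the truncation of $s\in\R$ to $[-\delta,\delta]$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
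Put $\delta=n^{-1/p}$, so that $\e=4L\delta$, and define
\[
f(x)=\big(\tau_\delta(x_1),\dots,\tau_\delta(x_n)\big)\qquad(x\in\R^n).
\]
All $x,y\in\R^n$ satisfy
\[
\|f(x)-f(y)\|_p\le\|x-y\|_p\qquad\text{and}\qquad 2L\|f(x)-f(y)\|_\infty\le4L\delta=\e .
\]
Distinct points of $\NN$ are at distance at least $\e$, so $f:\NN\to\Y$ is $1$-Lipschitz.

Let $F=(F_1,\dots,F_n):S_{\ell_p^n}\to\Y$ be $L$-Lipschitz. By~\eqref{eq:norm}, each $F_j$ is $\frac12$-Lipschitz. Consider the cube $Q=\{-\delta,\delta\}^n\subseteq S_{\ell_p^n}$, whose points are fixed by $f$. If $x,x'\in Q$ differ exactly in coordinate $j$, then $|x_j-x_j'|=2\delta$ while $|F_j(x)-F_j(x')|\le\delta$. Therefore
\[
|F_j(x)-x_j|+|F_j(x')-x_j'|\ge\delta .
\]
For each $j$, these pairs partition $Q$. By the convexity of $t\mapsto t^p$, the average of $|F_j(x)-x_j|^p$ over $x\in Q$ is thus at least $(\delta/2)^p$. Summing over $j$, the average of $\|F(x)-x\|_p^p$ is at least $n(\delta/2)^p=2^{-p}$. Hence some $x\in Q$ satisfies
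\[
\|F(x)-f(x)\|_p=\|F(x)-x\|_p\ge\tfrac12 .
\]
Take $a\in\NN$ with $\|a-x\|_p\le\e$. As mappings into $\ell_p^n$, $F$ is $L$-Lipschitz and $f$ is $1$-Lipschitz, so
\[
\|F(a)-f(a)\|_\Y\ge\|F(a)-f(a)\|_p\ge\frac12-(L+1)\e\ge\frac12-\frac{8L^2}{n^{1/p}}\ge\frac14.\qedhere
\]
\end{proof}

\begin{remark}
Naor notes that the target in Theorem~\ref{thm:naor} can be taken to be $\ell_q$ for a suitable $1<q\le2$. Truncation gives this too, and it shows where the lower order factor enters. Assume that $5L\le\sqrt[4]n$, and let $\X=\ell_1^n$ and
\[
u=\sqrt{\log n},\qquad w=\sqrt{\log(2L)},\qquad r=\frac uw\ge2,\qquad q=\frac r{r-1},\qquad \e=\frac{2(2L)^r}{n}.
\]
Define $f(x)=2L(\tau_{1/n}(x_j))_{j=1}^n\in\ell_q^n$. Since $\|y\|_q\le\|y\|_1^{1/q}\|y\|_\infty^{1/r}$,
\[
\|f(x)-f(y)\|_q\le\e^{1/r}\|x-y\|_1^{1/q}\le\max\{\e,\|x-y\|_1\}.
\]
So $f$ is $1$-Lipschitz on every $\e$-net $\NN$ of $S_\X$. Let $F:S_\X\to\ell_q^n$ be $L$-Lipschitz. Along an edge of $\{-\frac1n,\frac1n\}^n$ in direction $j$, the coordinate $f_j$ changes by $4L/n$ and $F_j$ changes by at most $2L/n$. As above, some vertex $x$ has $\|F(x)-f(x)\|_q\ge Ln^{-1/r}=ML\e$, where
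\[
M=\tfrac12e^{u^2-2uw}\ge\tfrac12e^{(u^2-4w^2)/2}=\frac{\sqrt n}{8L^2}>3.
\]
Moving to a nearest net point costs at most $(L+1)\e\le2L\e$. Hence
\[
\max_{a\in\NN}\|F(a)-f(a)\|_q\ge(M-2)L\e\ge\frac M3L\e=\frac{Ln}{6e^{2\sqrt{(\log n)\log(2L)}}}\e .
\]
\end{remark}

\subsection{Approximate smoothing on a tilted cube}\label{sec:all}

To treat an arbitrary $n$-dimensional normed space $\X$, we replace the coordinate directions by those of the Dvoretzky--Rogers lemma~\cite{DR50}. It says that $\X$ can be identified with $\R^n$, with standard basis $e_1,\dots,e_n$, so that $\|\cdot\|_2\le\|\cdot\|_\X$ and there are vectors $u_1,\dots,u_n$ with
\begin{equation}\label{eq:DR}
\|u_j\|_\X=\|u_j\|_2=1,\qquad\langle u_j,e_j\rangle\ge\sqrt{j/n},\qquad u_n=e_n .
\end{equation}

We recall the derivation. John's theorem~\cite{Joh48} provides a scalar product with $\|\cdot\|_2\le\|\cdot\|_\X$, vectors $w_i$ with $\|w_i\|_\X=\|w_i\|_2=1$, and weights $c_i>0$ such that $\sum_ic_iw_i\otimes w_i$ is the identity. Taking traces gives $\sum_ic_i\|Pw_i\|_2^2=\operatorname{rank}P$ for every orthogonal projection $P$, and in particular $\sum_ic_i=n$. For $j=n,\dots,1$, let $P$ project onto $\{e_{j+1},\dots,e_n\}^\perp$. Choose $u_j$ among the $w_i$ with $\|Pu_j\|_2^2\ge j/n$, and set $e_j=Pu_j/\|Pu_j\|_2$.

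\begin{proof}[Proof of Theorem~\ref{thm:all}]
Put $m=n-1$ and let $\Y$ be $\R^m$ with the norm $\max\{\|y\|_2,40L\|y\|_\infty\}$. Let $0<\delta\le\frac1{2n}$ be a small number to be fixed below, and put $\e=80L\delta$. Define $f(x)=(\tau_\delta(x_j))_{j=1}^m$. As before, $f$ is $1$-Lipschitz from $\X$ to $\ell_2^m$, and from any $\e$-net of $S_\X$ to $\Y$.

For $\sigma$ uniformly distributed on $\{-1,1\}^m$, set
\[
v(\sigma)=\sum_{j=1}^m\sigma_ju_j\qquad\text{and}\qquad x(\sigma)=\frac{e_n+\delta v(\sigma)}{\|e_n+\delta v(\sigma)\|_\X}\in S_\X .
\]
The denominator is at least $\frac12$, and it tends to $1$ as $\delta\to0$. So $\delta^{-1}f_j(x(\sigma))\to\tau_1(v_j(\sigma))$ for $j\le m$. Since $|\tau_1(s)-s|\le s^2/4$ for all $s\in\R$, it follows from~\eqref{eq:DR} that
\[
\lim_{\delta\to0}\frac1\delta\,\E\big\langle\sigma,f(x(\sigma))\big\rangle\ge\sum_{j=1}^m\langle u_j,e_j\rangle-\frac14\E\|v(\sigma)\|_2^2\ge\sum_{j=1}^m\frac jn-\frac m4=\frac m4 .
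\]
Fix $\delta$ so small that $\E\langle\sigma,f(x(\sigma))\rangle\ge\delta m/5$.

Let $F:S_\X\to\Y$ be $L$-Lipschitz, so that each $F_j$ is $\frac1{40}$-Lipschitz. Nonzero vectors in a normed space satisfy $\big\|y/\|y\|-z/\|z\|\big\|\le2\|y-z\|/\|y\|$. Hence flipping $\sigma_j$ moves $x(\sigma)$ by at most $8\delta$, and changes $F_j(x(\sigma))$ by at most $\delta/5$. Pairing $\sigma$ with its flip gives $\E[\sigma_jF_j(x(\sigma))]\le\delta/10$. Consequently,
\[
\E\big\langle\sigma,f(x(\sigma))-F(x(\sigma))\big\rangle\ge\frac{\delta m}{10}.
\]
By Cauchy--Schwarz, some $x=x(\sigma)$ satisfies
\[
\|F(x)-f(x)\|_2\ge\frac{\delta\sqrt m}{10}=\frac{\sqrt m}{800L}\e .
\]
Passing to a net point within distance $\e$ of $x$ decreases the left hand side by at most $(L+1)\e\le2L\e$. Since $\|\cdot\|_\Y\ge\|\cdot\|_2$, the theorem follows.
\end{proof}

\end{document}
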